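\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\arc}{\operatorname{arc}}

\begin{document}

\title{A simpler knotted minimal tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K.~Kuperberg's theorem that some finite subset of the
2-sphere has a unique minimal tree, and that this tree is knotted. The tree
constructed here has four vertices of order 3.
\end{abstract}

\maketitle

\section{Introduction}

Kirby's list \cite{Ki} contains a question which may be stated as follows.

\medskip
\noindent{\bf Problem 5.17 (Freedman)} {\em Must a shortest tree joining
finitely many points of the boundary of a round 3-ball lie in a {\rm PL} disk in
that ball?}
\medskip

K.~Kuperberg \cite{Ku} showed that the answer is no, even if the shortest tree
is unique. Her proof starts from the equator and four vertices of a regular
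hexagon perpendicular to it. Most of the work is a case analysis, first to find
the shortest graphs connecting these sets, and then to compare six competing
graphs after a perturbation.

We keep the overall design of her example: an arc winds one and a half times
around the sphere, a small tree is attached at each end, and the arc is replaced
by a fine sequence of points whose first and last gaps are longer than the
others. We replace the four coplanar points by the vertices of a tetrahedron,
and the equator by a curve shaped like the seam of a tennis ball. The case
analysis then shrinks to four one-line estimates (Lemma~\ref{model}). The
passage from the arc to a finite set, treated briefly in \cite{Ku}, is carried
out in full by a projection argument that also gives uniqueness.

That argument is a variant of Maxwell's length formula \cite{GP,IT}, or an
elementary calibration in the spirit of \cite{MM}. For points on a circle, the
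fact that a fine polygon is a minimal tree is contained in \cite{RT}. Apart from
the classical facts recalled in the next section, we use no results about
minimal trees.

\section{Preliminaries and notation}

The problem is invariant under scaling, and we work on the sphere
$$\Sigma=\{(x,y,z)\in\mathbb R^3\mid x^2+y^2+z^2=2\}.$$
We write $|pq|$ for distance, $[p,q]$ for a segment, $\arc(pq)$ for a shortest
arc of $\Sigma$, and $|G|$ for the length of a graph $G$.

A {\em minimal tree\/} for a finite set $X$ is a shortest connected graph
containing $X$. The following facts are classical; see \cite{GP}. A minimal tree
exists and has straight edges. At each vertex not in $X$, three coplanar edges
meet at angles of $120^\circ$. An edge whose removal separates $p$ from $q$ has
length at most $|pq|$, since it could be exchanged for $[p,q]$. Finally, suppose
that all angles of a triangle $ack$ are less than $120^\circ$, and let $acE$ be
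the equilateral triangle in the same plane on the other side of $[a,c]$. Then
the minimal tree for $\{a,c,k\}$ is a triod of length $|kE|$ with center on
$[k,E]$. This is the {\em Torricelli--Simpson construction}; its repeated use,
as in Lemma~\ref{ends}, is Melzak's method \cite{Me}.

Let $\ell(S,k)$ be the length of a minimal tree for $S\cup\{k\}$. Moving one
point by a distance $t$ changes it by at most $t$. A connected graph containing
three points is at least half as long as the perimeter of their triangle. If $s$
is at distance $t$ from the line through $p$ and $q$, the Minkowski and
Cauchy--Schwarz inequalities give
\begin{equation}\label{line}
|sp|+|sq|\ \ge\ \sqrt{|pq|^2+4t^2}\ \ge\ \tfrac{\sqrt3}{2}|pq|+t .
\end{equation}

As in \cite{Ku}, a tree for $X\subset\Sigma$ is {\em knotted\/} if it lies in no
PL disk properly imbedded in the ball. A path in the tree between two points of
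$X$ has a {\em closure\/}: extend both ends radially to $2\Sigma$ and join them
by a simple arc of $2\Sigma$. The knot type does not depend on the arc. If the
tree lies in a properly imbedded disk $\Delta$, take the arc in
$2\,\partial\Delta$. The closure then lies in the tame disk obtained by adding a
radial collar to $\Delta$, so it is trivial. Hence a tree is knotted if one of
its paths has a nontrivial closure.

\section{Some special trees}

For $0<w\le1$, put $h=\sqrt{2-w^2}$ and $\rho=\sqrt{4-2w}$. Let $A\subset\Sigma$
consist of the two {\em upper\/} points and the two {\em lower\/} points
$$a_1=(w,0,h),\quad c_2=(-w,0,h),\qquad c_1=(0,w,-h),\quad a_2=(0,-w,-h),$$
let $A_i=\{a_i,c_i\}$, and let
$$K=\{(x,y,z)\in\Sigma\mid 4hz=w(y^2-x^2)\}.$$
Since $z/(2-z^2)$ increases from $-\infty$ to $\infty$ along a meridian, $K$ is
a smooth closed curve crossing each meridian once. It separates the upper points
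from the lower ones. Both $A$ and $K$ are invariant under $x\mapsto-x$,
$y\mapsto-y$, and $(x,y,z)\mapsto(y,x,-z)$.

The four points $(\pm1,\pm1,0)\in K$ will be called {\em midpoints\/}; they
bisect the four arcs joining an upper point to a lower point. For
$k=(x,y,z)\in K$ we have
$$|ka_1|^2=4-2(wx+hz)=\rho^2+w(x-1)^2+\tfrac12wz^2 .$$
By symmetry, $|ka|\ge\rho$ for all $k\in K$ and $a\in A$, with equality exactly
when $k$ is a midpoint and $a$ is an end of its arc.

\begin{lemma}\label{model}
Let $w=1$, $k\in K$, and $S\subset A$. Then $\ell(S,k)\ge\sqrt2\,\#S$, with
equality only if all points of $S$ are at distance $\sqrt2$ from $k$.
\end{lemma}

\begin{proof}
Fix $k$, choose any $S\subset A$ minimizing $\mu(S)=\ell(S,k)-\sqrt2\,\#S$, and
let $T$ be a minimal tree for $S\cup\{k\}$. Since $\mu(\emptyset)=0$ and
$\rho=\sqrt2$, it suffices to show that every edge of $T$ ends at $k$.

Suppose not. Take a leaf $p$ farthest from $k$ in number of edges, and let
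$s\ne k$ be its neighbor. An edge ending at a leaf in $S$ has length at most
$\sqrt2$, or deleting it would lower $\mu$. The distances between points of $A$
are $2$ and $\sqrt6$, so $s\notin A$, and $s$ is adjacent to a second leaf
$q\in S$. Now
$$|pq|^2=|sp|^2+|sp||sq|+|sq|^2\le6 .$$
Equality would force $|sp|=|sq|=\sqrt2$, and deleting the three edges at $s$
would lower $\mu$. So $|pq|=2$, and by symmetry we may take $p,q$ to be the
upper points.

Let $\Lambda_+$ and $\Lambda_-$ be the lines through the upper and the lower
points. They are at distance $2$ from each other, and the lower points are at
distance $\sqrt5$ from $\Lambda_+$. The squared distances from $k$ to these
lines are $y^2+(1-z)^2$ and $x^2+(1+z)^2$. They are equal, by the equation of
$K$, and their sum is $4+z^2$. Thus $k$ is at distance at least $\sqrt2$ from
both lines.

Replace $[s,p]\cup[s,q]$ by the perpendicular from $s$ to its foot
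$o\in\Lambda_+$. Call the result $T'$, and regard it as an abstract tree. By
\eqref{line}, $|T|\ge\sqrt3+|T'|$.
\begin{enumerate}
\item[(i)] If $\#S=2$, then $|T|\ge\sqrt3+\sqrt2>2\sqrt2$.
\item[(ii)] If $\#S=3$, then $T'$ contains $o$, $k$ and a lower point, so
$$|T|\ge\sqrt3+\tfrac12(\sqrt5+2\sqrt2)>4.26>3\sqrt2 .$$
\item[(iii)] If $S=A$ and an edge of $T'$ separates $\{c_1,a_2\}$ from
$\{o,k\}$, replace the path from $c_1$ to $a_2$ by a perpendicular to
$\Lambda_-$ in the same way. What remains connects $k$ to both lines, so
$$|T|\ge2\sqrt3+\tfrac12(2+2\sqrt2)>5.8>4\sqrt2 .$$
\item[(iv)] If $S=A$ and there is no such edge, the closed walk
$o,c_1,k,a_2,o$ in $T'$ uses each edge at most twice. By \eqref{line},
$|kc_1|+|ka_2|\ge2\sqrt3$, so
$$|T|\ge\sqrt3+\tfrac12(2\sqrt5+2\sqrt3)>5.7>4\sqrt2 .$$
\end{enumerate}
In each case $\mu(S)>0$, a contradiction.
\end{proof}

Let $b_1=(1,1,0)$, $b_2=(-1,-1,0)$ and $b_3=(-1,1,0)$. These are the midpoints
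of
$$\alpha_1=\arc(a_1c_1),\qquad \alpha_2=\arc(a_2c_2),\qquad
\alpha_3=\arc(c_1c_2).$$
Each $\alpha_i$ meets $K$ only at $b_i$, and at a right angle, because $b_i$ is
a point of $K$ nearest to both ends of $\alpha_i$. Put
$\lambda_0=\frac12\ell(A_1,b_1)$.

\begin{lemma}\label{perturb}
If $w<1$ is close to $1$, then $\ell(S,k)\ge\lambda_0\,\#S$ for all $k\in K$ and
all nonempty $S\subset A$. For $i=1,2$, the inequality is strict when $k=b_i$
and $S\ne A_i$.
\end{lemma}

\begin{proof}
The triangle $a_1b_1c_1$ has sides $\rho,\rho,D$, where $D^2=8-2w^2$. Since
$3\rho^2-D^2=2(1-w)(2-w)>0$, its angles are less than $120^\circ$. Hence
$$2\lambda_0=\tfrac{\sqrt3}{2}D+\sqrt{\rho^2-D^2/4}<2\rho ,$$
and $\lambda_0\to\sqrt2$ as $w\to1$. Fix small neighborhoods of the midpoints.
By Lemma~\ref{model} and compactness, for $w$ near $1$ the inequality holds
strictly unless $k$ is in the neighborhood of a midpoint and $S$ consists of one
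or both ends of its arc. If $S$ is one end, then $\ell(S,k)\ge\rho>\lambda_0$.
If $S$ is both ends, the foot of the perpendicular from $k$ to their line lies
between them, hence within $D/2$ of one of them. So the perpendicular has length
at least $\sqrt{\rho^2-D^2/4}$, and \eqref{line} gives
$\ell(S,k)\ge2\lambda_0$.
\end{proof}

Fix such a $w$. For $i=1,2$, let $\Pi_i$ be the plane of $\alpha_i$, and let
$E_i\in\Pi_i$ be the Torricelli--Simpson point for the triangle $a_ic_ib_i$.
Thus $\ell(A_i,k)=|kE_i|$ for $k\in\Pi_i$ near $b_i$. Since $E_i$ is a negative
multiple of $b_i$, this length decreases strictly as $k$ moves away from $b_i$
along $\alpha_i$. Choose $d_i$ on $\alpha_i$ between $b_i$ and $a_i$, with
$|b_1d_1|=|b_2d_2|>0$ so small that for all $k\in\arc(b_id_i)$:
\begin{itemize}
\item the angles of the triangle $a_ic_ik$ are less than $120^\circ$;
\item $\ell(S,k)>\lambda_0\,\#S$ for all nonempty $S\ne A_i$;
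\item the direction from $k$ to $E_i$ is within $5^\circ$ of the inward radius.
\end{itemize}
Put $\lambda=\frac12|d_iE_i|$. Then $\lambda<\lambda_0$, so
$\ell(S,k)>\lambda\,\#S$ for all nonempty $S$ and all $k$ in a thin annulus
$N\subset\Sigma$ around $K$. Give $N$ smooth coordinates
$(\theta,\phi)\in(\mathbb R/2\pi\mathbb Z)\times(-2,2)$ in which
$\alpha_1,\alpha_2,\alpha_3$ are $\theta=0,\pi,\frac{3\pi}2$, and $\phi$ is zero
on $K$ and positive on the upper side.

Define an arc $M$ as follows. It runs from $d_1$ along $\alpha_1$ to the point
$(\theta,\phi)=(0,1)$, then along the spiral
$$\phi=1-\frac{2\theta}{3\pi},\qquad 0\le\theta\le3\pi,$$
and then along $\alpha_2$ to $d_2$. Round off the two corners, so that $M$ is a
$C^\infty$ simple arc in $N\cup\arc(b_1d_1)\cup\arc(b_2d_2)$. Our choices give
the following.

\begin{lemma}\label{spiral}
For $k\in M$ and nonempty $S\subset A$, we have $\ell(S,k)\ge\lambda\,\#S$, with
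equality only for $(S,k)=(A_1,d_1)$ and $(S,k)=(A_2,d_2)$. \qed
\end{lemma}

For small $\delta>0$, let $e_i\in\arc(d_ia_i)$ be the point with
$|d_ie_i|=\delta$. Its distance from $M$ is also $\delta$. Let $s_i$ be the
center of the minimal triod for $\{E_i,e_i,d_i\}$; it is within $\delta$ of
$d_i$. Let $F_i\subset\Pi_i$ be the union of $[s_i,e_i]$, $[s_i,d_i]$, and the
minimal triod for $\{a_i,c_i,s_i\}$. The center of the latter lies on
$[s_i,E_i]$, so $F_i$ has five edges and all its angles are $120^\circ$. Let
$v_i$ be the unit vector from $s_i$ toward $d_i$.

\begin{lemma}\label{ends}
For small $\delta$ the following hold.
\begin{enumerate}
\item[(a)] At $d_i$, the vector $v_i$ points out of the ball, at an angle
between $20^\circ$ and $40^\circ$ to the direction in which $M$ leaves $d_i$.
Also $|F_i|\le2\lambda+0.95\,\delta$.
\item[(b)] Let $G$ be a tree made of five paths, possibly trivial: from $a_i$
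and $c_i$ to a point $s$, from $s$ to a point $q$, and from $q$ to $e_i$ and to
a point $p$. Then $|G|\ge|F_i|+v_i\cdot(p-d_i)$. If $p=d_i$, equality holds only
for $G=F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u,u'$ be the unit vectors from $s_i$ toward $E_i,e_i$, so that
$u+u'+v_i=0$. The vector $u$ is within $6^\circ$ of the inward radius at $d_i$.
Hence $u'$ and $v_i$ point outward, and the angles of the triangle $s_ie_id_i$
at $e_i$ and $d_i$ are within $7^\circ$ of $30^\circ$. This gives the first
claim, and
$$|F_i|=|s_iE_i|+|s_ie_i|+|s_id_i|=u\cdot(E_i-d_i)+u'\cdot(e_i-d_i)
\le2\lambda+\delta\cos20^\circ .$$

(b) Each path is at least as long as its displacement in the direction of the
corresponding edge of $F_i$. Add these five inequalities. The terms in $s$ and
$q$ cancel, since three unit vectors at $120^\circ$ sum to zero, and what is
left is $|F_i|+v_i\cdot(p-d_i)$. In case of equality each path is a segment
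parallel to its edge. If $p=d_i$, this determines $s$ and $q$, each as the
intersection of two lines.
\end{proof}

\section{The knotted tree}

Let $g:[0,L]\to M$ be the parametrization by arc length from $d_1$ to $d_2$. For
a large integer $n$, put
$$\epsilon=\frac L{n-1},\qquad\delta=\sqrt\epsilon,\qquad
t_j=g((j-1)\epsilon)\quad(1\le j\le n).$$
Let $C$ be the polygonal path $t_1t_2\dots t_n$, and let $\tau_j$ be the unit
vector from $t_j$ toward $t_{j+1}$. Put $\tau_0=v_1$ and $\tau_n=-v_2$.

\begin{lemma}\label{alternate}
There is an $\eta>0$ such that, for all large $n$, if $m\ge2$,
$0\le j_1<\dots<j_m\le n$, and $(j_m-j_1)\epsilon\le\eta$, then the vector
$V=\tau_{j_1}-\tau_{j_2}+\dots\pm\tau_{j_m}$ has length less than $1$.
\end{lemma}

\begin{proof}
The vectors $\tau_1,\dots,\tau_{n-1}$ are values of the unit vector
$\tau(\sigma)$ in the direction of $g(\sigma+\epsilon)-g(\sigma)$. As
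$n\to\infty$, $\tau-g'$ tends to $0$ uniformly with two derivatives. Grouping
terms in pairs, we see that an alternating sum of an even number of values of
$\tau$, taken in order on an interval of length $\eta$, is $O(\eta)$. Below,
$\approx$ denotes equality up to an error that is small when $\eta$ is small and
$n$ is large. For odd $m$, put $u=V/|V|$.

Suppose that $0<j_1$ and $j_m<n$. If $m$ is even, then $V\approx0$. If $m$ is
odd, then $u\approx g'$ on the interval concerned, and there
$$(u\cdot\tau)''\approx g'\cdot g'''=-|g''|^2\le-\tfrac12 ,$$
because $g$ lies on $\Sigma$. So $|V|=x_1-x_2+\dots+x_m$, where the numbers
$x_l=u\cdot\tau_{j_l}\le1$ are successive values of a strictly concave function.
The smaller of $x_1,x_m$ is less than its neighbor, so deleting it and its
neighbor increases the sum. Repeating this until one term is left gives $|V|<1$.

Suppose that $j_1=0$; the case $j_m=n$ is the same with $M$ reversed. We use
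Lemma~\ref{ends}(a). If $m$ is even, then
$|V|\approx|v_1-g'(0)|\le2\sin20^\circ<0.7$. If $m$ is odd, then $u\approx v_1$
and $(u\cdot\tau)'\approx v_1\cdot g''(0)\le-\sin20^\circ/\sqrt2$, since $M$
starts along a great circle in $\Pi_1$. Thus $u\cdot\tau$ is strictly decreasing
on the interval, and $|V|=u\cdot V<u\cdot\tau_0\le1$.
\end{proof}

\begin{thm}
For all large $n$, the only minimal tree for the set
$$X=\{a_1,c_1,e_1,a_2,c_2,e_2,t_1,\dots,t_n\}\subset\Sigma$$
is $T^*=F_1\cup C\cup F_2$, and this tree is knotted.
\end{thm}

\begin{proof}
Let $T$ be any minimal tree for $X$. Then
\begin{equation}\label{upper}
|T|\le|F_1|+|C|+|F_2|\le L+4\lambda+2\delta .
\end{equation}
Let $U$ be the subtree of $T$ spanned by $t_1,\dots,t_n$. Let $R_i$ be the path
in $T$ from $e_i$ to $U$, and let $p_i\in U$ be its end. All asymptotic
estimates refer to $n\to\infty$ and are uniform in $T$.

\smallskip
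{\em Step 1: $U$ and the paths $R_i$ are close to $M$.} Each edge of $U$
separates some $t_j$ from $t_{j+1}$, so its length is at most $\epsilon$. Only
six points of $X$ are not among the $t_j$. Hence the vertices of $U$ other than
the $t_j$ have order 3 in $U$, with at most six exceptions. Walk in $U$ from any
vertex without turning back, always taking a branch that contains the fewest
points $t_j$. Each fork at least halves the number of these points ahead, so we
reach one in $O(\log n)$ steps. Thus $U$ lies within
$r=O(\epsilon\log n)=o(\delta)$ of $M$.

The edges of $R_i$ separate $e_i$ from $d_i$, so they have length at most
$\delta$. There are at most six of them, since each interior vertex of $R_i$ is,
or has a side branch leading to, a different one of the other five points. So
$R_i$ lies within $O(\delta)$ of $d_i$.

\smallskip
{\em Step 2: the rest of $T$.} Near $M$, the nearest-point projection $\pi$ onto
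$M$ is well defined, and within distance $r$ of $M$ it stretches lengths by a
factor of at most $1+o(1)$. Since $U$ is connected and contains both ends of
$M$, we have $\pi(U)=M$ and $|U|\ge L-o(1)$.

The remainder of $T$ consists of trees hanging from points of
$U\cup R_1\cup R_2$, and these trees partition $A$ into nonempty sets. By Step 1
and Lemma~\ref{spiral}, the tree carrying a set $S$ has length at least
$\lambda\,\#S-o(1)$. By \eqref{upper}, all these lower bounds are attained up to
$o(1)$. So $|U|=L+o(1)$. By compactness and the equality case of
Lemma~\ref{spiral}, there are exactly two hanging trees $H_1,H_2$, where $H_i$
joins $A_i$ to a point $q_i=d_i+o(1)$.

If $q_i\in U$, then $|H_i|+|R_i|\ge(2\lambda-r)+(\delta-r)>|F_i|$ by
Lemma~\ref{ends}(a), and replacing $H_i\cup R_i$ by $F_i$ would shorten $T$. So
$q_i\in R_i$, and Lemma~\ref{ends}(b) gives
\begin{equation}\label{outer}
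|H_i\cup R_i|\ge|F_i|+v_i\cdot(p_i-d_i).
\end{equation}

\smallskip
{\em Step 3: $T=T^*$.} Put $t_0=p_1$ and $t_{n+1}=p_2$. For $0\le j\le n$, let
$\gamma_j$ be the path in $U$ from $t_j$ to $t_{j+1}$. Its ends are $o(1)$
apart, so its projection covers all but $o(1)$ of the interval $\pi(\gamma_j)$
at least twice. Hence
$$L=|\pi(U)|\le|U|-\tfrac12|\gamma_j|+o(1),$$
and $|\gamma_j|=o(1)$ uniformly in $j$. Since $M$ is a simple arc, it follows
that $|j-j'|\epsilon\le\eta$ whenever $\gamma_j$ and $\gamma_{j'}$ share an
edge.

In the identity
$$\sum_{j=0}^n\tau_j\cdot(t_{j+1}-t_j)=|C|+v_1\cdot(d_1-p_1)+v_2\cdot(d_2-p_2),$$
write each $t_{j+1}-t_j$ as the sum of the edge vectors of $\gamma_j$. The walk
$\gamma_0\gamma_1\cdots\gamma_n$ traverses a given edge in alternating
directions, because $U$ is a tree. So this edge contributes the scalar product
of its vector with $\tau_{j_1}-\tau_{j_2}+\dots\pm\tau_{j_m}$, where
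$\gamma_{j_1},\dots,\gamma_{j_m}$ are the paths containing it. By
Lemma~\ref{alternate}, the contribution is at most the length of the edge, and
is less if $m\ge2$. Therefore
\begin{equation}\label{inner}
|U|\ge|C|+v_1\cdot(d_1-p_1)+v_2\cdot(d_2-p_2).
\end{equation}
Adding \eqref{outer} and \eqref{inner} and comparing with \eqref{upper}, we see
that they are equalities. So every edge of $U$ lies on just one $\gamma_j$ and
has the direction $\tau_j$. As $\gamma_1,\dots,\gamma_{n-1}$ already cover $U$,
this gives $U=C$ and $p_i=d_i$. By Lemma~\ref{ends}(b), $H_i\cup R_i=F_i$. Thus
$T=T^*$.

\smallskip
{\em Step 4: the knot.} Close the path in $T^*$ from $c_1$ to $c_2$ by the arc
$2\alpha_3$. The tree $F_i$ lies in the convex hull $Q_i\subset\Pi_i$ of
$\{c_i\}\cup\arc(a_id_i)$, which has $[c_i,d_i]$ as a side. The sets $Q_1,Q_2$
are independent of $n$ and are separated by the plane $x+y=0$. The set $Q_i$
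meets $M$ only at $d_i$, and near $d_i$ the polygon $C$ lies on the other side
of $[c_i,d_i]$. So for large $n$ the part of the knot in $F_i$ can be
straightened to $[c_i,d_i]$ within $Q_i$, and then the fine inscribed polygon
$C$ can be replaced by $M$. Finally, slide the end $d_i$ of each chord along $M$
to the point where $M$ leaves $\alpha_i$, shortening $M$ accordingly.

Project this knot radially to $\Sigma$ and view it from outside. The two chords
project into $\alpha_1$ and $\alpha_2$ and lie under the spiral. The closing arc
projects to $\alpha_3$ and lies over it. There are exactly three crossings, at
the points $\theta=\pi,\frac{3\pi}2,2\pi$ of the spiral. Starting from $c_1$, we
pass them as follows:
$$
\begin{array}{c|ccc|c|c}
\text{first chord}&&\text{spiral}&&\text{second chord}&\text{closing arc}\\
\hline
2\pi&\pi&3\pi/2&2\pi&\pi&3\pi/2\\
\text{under}&\text{over}&\text{under}&\text{over}&\text{under}&\text{over}
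\end{array}
$$
This is the standard diagram of a trefoil: its three overpasses meet at each
crossing, so they give a nontrivial 3-coloring. Hence $T^*$ is knotted.
\end{proof}

\noindent{\bf Remark.} Question 3 of \cite{Ku}, due to W.~Kuperberg, asks how
few vertices of order 3 a knotted minimal tree can have. The tree of \cite{Ku}
has six, and $T^*$ has four. Like the original proof, ours gives no explicit
bound on the number of points of $X$.

\end{document}
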